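# Almost flat manifolds by averaging a coframe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Gromov–Ruh theorem on almost flat manifolds, including the bound on the index. A subbundle of the frame bundle has small diameter and carries a coframe with bounded exterior derivative. We average this coframe over its own flows and repeat. Each repetition at least halves the oscillation of the structure function, so the limit is a Maurer–Cartan form. The estimates use only Gronwall's inequality, change of variables and Stokes' theorem.

## 1. Introduction

**Theorem 1** (Gromov [Gr], Ruh [Ru]). *For every $n\ge2$ there are constants $\epsilon(n),w(n)>0$ with the following property. If a closed connected Riemannian $n$-manifold $M$ satisfies*
$$\max|\sec_M|\cdot\operatorname{diam}(M)^2<\epsilon(n),$$
*then $M$ is diffeomorphic to an infranilmanifold $\Gamma\backslash N$. Here $N$ is a simply connected nilpotent Lie group, $\Gamma\subset N\rtimes\operatorname{Aut}(N)$ is a discrete subgroup acting freely, and $[\Gamma:\Gamma\cap N]\le w(n)$.*

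### Earlier proofs

Gromov [Gr] showed that a cover of bounded degree is a nilmanifold, using delicate estimates on the holonomy and iterated commutators of short loops. Buser and Karcher [BK] gave a detailed account. Starting from these results, Ruh [Ru] identified $M$ itself by solving a nonlinear partial differential equation for a flat connection with parallel torsion.

The simplest later proofs known to me are those of Ghanaat and Rong.

- Ghanaat [Gh2] constructs the holonomy covering geometrically and also allows connections with torsion. His proof builds on earlier work on coframes with small exterior derivative; see [Gh1, GMR].
- Rong [Ro1] argues by induction on dimension. He uses smoothing of the metric, equivariant Gromov–Hausdorff convergence, a generalized Bieberbach theorem, a fibration theorem, gluing of local torus actions, a characterization of nilmanifolds as iterated circle bundles, and Malcev rigidity.

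Theorem 1 also follows from more general results of Rong [Ro2] and Wang [W1, W2]. These use the generalized Margulis lemma, the structure theory of spaces with lower Ricci bounds and, in Wang's case, the structure of approximate groups.

### What is new

The contribution of this paper is the proof. It has two new ingredients.

1. The explicit iteration
$$\omega\longmapsto(\text{constant matrix})\cdot\int_{|v|\le1}\Phi_v^*\omega\,dv$$
converges to a Maurer–Cartan form (Section 4). Here $\Phi_v$ is the time-one flow of the vector field $\omega^{-1}(v)$. Since $d$ commutes with pullback, no derivative is lost, and a supremum bound on $d\omega$ suffices. This replaces Ruh's differential equation and Rong's inductive construction of bundles.
2. One integral over $O(n)$ reduces the frame bundle to a subbundle of small diameter (Section 3). We do not need to know at this stage that its structure group is finite. Finiteness comes last, from the fact that a unipotent orthogonal matrix is the identity. This replaces the holonomy estimates.

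The proof uses no elliptic or parabolic theory, comparison geometry, pseudogroups or convergence theory of manifolds. It does not use the theorems of Bieberbach, Margulis or Malcev.

Several ideas are borrowed. The goal of making the torsion parallel is Ruh's. Working on the frame bundle follows [Fu, GMR, Gh2, CFG]. Proposition 3 below is, in substance, a known theorem on almost Lie groups [Ru, Gh1, Gh2]. Iterated averaging was used for almost homomorphisms by Grove, Karcher and Ruh [GKR]. Lemma 5 is Doeblin's overlap argument for Markov chains, Lemma 7 is Cartan's development for continuous forms, and Lemma 8 is a version of the classical shortest-element argument of Bieberbach, Frobenius and Zassenhaus. All of these steps are proved here.

Besides basic manifold theory and Lie theory, we quote two textbook facts.

- **(F1)** Every closed subgroup of a compact Lie group is the stabilizer of a vector in some finite-dimensional orthogonal representation [BtD, Chapter III, §4].
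- **(F2)** Closed smooth manifolds that are $C^1$-diffeomorphic are smoothly diffeomorphic [Hi, Chapter 2, §2].

## 2. Two propositions imply the theorem

Let $V$ be a Euclidean vector space and $Q$ a closed connected manifold. A *coframe* is a smooth $V$-valued 1-form $\omega$ on $Q$ that is an isomorphism on each tangent space. It defines a Riemannian metric $|\omega|^2$ and vector fields $X_v=\omega^{-1}(v)$ for $v\in V$. Its *structure function* $c:Q\to\operatorname{Hom}(\Lambda^2V,V)$ is defined by
$$d\omega(\xi,\xi')=-c(\omega\xi,\omega\xi').$$

Linear and bilinear maps carry operator norms. For a function $f$ on $Q$, write
$$\|f\|=\sup|f|,\qquad \operatorname{osc}f=\sup_{x,y}|f(x)-f(y)|.$$
The product $\|c\|\operatorname{diam}Q$ does not change when $\omega$ is multiplied by a positive constant.

If a closed subgroup $H\subset O(V)$ acts on $Q$ on the right, by maps $R_h$, we call $\omega$ *equivariant* if $R_h^*\omega=h^{-1}\omega$ for all $h\in H$.

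**Proposition 2.** *Let $M_i$ be closed connected Riemannian $n$-manifolds with $|\sec|\le1$ and $\operatorname{diam}M_i\to0$. After passing to a subsequence, there are a fixed Euclidean space $V$, a fixed closed subgroup $H\subset O(V)$, and connected principal $H$-bundles $Q_i\to M_i$ with equivariant coframes $\omega_i$, such that*
$$\sup_i\|c_i\|<\infty,\qquad\operatorname{diam}Q_i\to0.$$

**Proposition 3.** *For every $m\ge1$ there is $\delta>0$ with the following property. Let $\dim V=m$, let $H\subset O(V)$ be closed, and let $Q\to M$ be a principal $H$-bundle with $Q$ closed and connected. Suppose that $Q$ has an equivariant coframe with $\|c\|\operatorname{diam}Q\le\delta^2$. Then $H$ is finite, and $M$ is diffeomorphic to an infranilmanifold $\Gamma\backslash N$ with $[\Gamma:\Gamma\cap N]=|H|$.*

**Proof of Theorem 1.** If the theorem fails in dimension $n$, then for each $i$ there is a counterexample $M_i$ to the statement with $\epsilon(n)=1/i$ and $w(n)=i$. Rescale so that $\operatorname{diam}M_i=i^{-1/2}$. Then $|\sec|\le1$. By Propositions 2 and 3, infinitely many $M_i$ are infranilmanifolds with the same finite index $|H|$. This is a contradiction once $i\ge|H|$. ∎

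## 3. Proof of Proposition 2

Give $K=O(n)$ a bi-invariant metric and its Haar probability measure, and let $\mathfrak k$ be its Lie algebra. Let $P_i$ be the orthonormal frame bundle of $M_i$. It carries the $\mathbb R^n$-valued canonical form $\theta$, the $\mathfrak k$-valued Levi-Civita connection form $\alpha$, and the metric $|\theta|^2+|\alpha|^2$.

The group $K$ acts isometrically, and the orbit maps $k\mapsto pk$ preserve lengths of curves. By horizontal lifting, every orbit passes within $\delta_i=\operatorname{diam}M_i$ of every point. We truncate distances in $P_i$ and $K$ at $1$, so that they are finite between different components. In this section $i$ is large, and $C$ denotes constants independent of $i$.

**Step 1: the group.** Choose $p_i\in P_i$ and put $\ell_i(k)=d(p_ik,p_i)$. These functions are 1-Lipschitz on $K$ and satisfy
$$\ell_i(e)=0,\qquad\ell_i(k^{-1})=\ell_i(k),\qquad\ell_i(kk')\le\ell_i(k)+\ell_i(k').$$
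After passing to a subsequence, they converge uniformly to a function $\ell$. Its zero set $H=\ell^{-1}(0)$ is a closed subgroup of $K$.

By (F1), $H$ is the stabilizer of a vector $y_0$ in an orthogonal representation of $K$. Let $Y=Ky_0$. Choose $r>0$ so that the nearest-point projection $\pi$ onto $Y$ is defined and smooth on the $2r$-neighborhood of $Y$. It commutes with $K$. By compactness, there is $\eta\in(0,1/3)$ such that
$$\ell(k)\le3\eta\quad\Longrightarrow\quad|ky_0-y_0|\le r.\tag{1}$$

**Step 2: the bundle.** By smoothing a function of the distance to $p_i$, choose a smooth $u_i:P_i\to[0,1]$ that equals $1$ on $B(p_i,\eta)$, vanishes outside $B(p_i,2\eta)$, and has $|du_i|\le2/\eta$. No bound on higher derivatives is needed. Put
$$F_i(p)=\frac{\int_Ku_i(pk)\,ky_0\,dk}{\int_Ku_i(pk)\,dk}.$$
Once $\delta_i<\eta/2$, the denominator is at least the measure of an $\eta/2$-ball in $K$. Hence $|dF_i|\le C$. Invariance of the measure gives $F_i(pk)=k^{-1}F_i(p)$.

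Suppose $d(p,p_i)\le\delta_i$. Whenever $u_i(pk)\ne0$ we have $\ell_i(k)\le2\eta+\delta_i$, and so $\ell(k)\le3\eta$. By (1), $|F_i(p)-y_0|\le r$. Every orbit contains such a point $p$, so all values of $F_i$ lie within $r$ of $Y$. We obtain smooth maps
$$f_i=\pi\circ F_i:P_i\to Y,\qquad f_i(pk)=k^{-1}f_i(p),\qquad|df_i|\le C.$$
Since $Y\cong K/H$, the preimage $Q_i=f_i^{-1}(y_0)$ is a smooth principal $H$-subbundle of $P_i$.

**Step 3: the diameter.** Write $f_i(p_i)=g_iy_0$ with $g_i\in K$, and pass to a subsequence with $g_i\to g$. For $h\in H$,
$$|h^{-1}g_iy_0-g_iy_0|=|f_i(p_ih)-f_i(p_i)|\le C\ell_i(h)\to0.$$
Thus $g^{-1}Hg\subset H$. These two compact groups have the same dimension and the same number of components, so they are equal.

The point $q_i=p_ig_i$ lies in $Q_i$. Given any points $x_i\in Q_i$, choose $k_i\in K$ with $d(x_i,q_ik_i)\le\delta_i$. Applying $f_i$ gives $|y_0-k_i^{-1}y_0|\le C\delta_i$. So all limit points of $(k_i)$ lie in $H$, and the same then holds for $(g_ik_ig_i^{-1})$. Therefore
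$$d(x_i,q_i)\le\delta_i+\ell_i(g_ik_ig_i^{-1})\to0.$$
Hence all points of $Q_i$ are joined to $q_i$ by paths in $P_i$ whose lengths tend uniformly to $0$.

To move these paths into $Q_i$, choose a smooth map $s$ from a neighborhood of $y_0$ in $Y$ to $K$, with $s(y)y_0=y$ and $s(y_0)=e$. The map
$$p\longmapsto p\,s(f_i(p))$$
retracts a neighborhood of $Q_i$ of fixed radius onto $Q_i$, and its derivative is bounded by $C$. So $Q_i$ is connected, and its intrinsic diameter in the induced metric tends to $0$.

**Step 4: the coframe.** Let $\mathfrak h$ be the Lie algebra of $H$, and split $\alpha=\alpha_{\mathfrak h}+\alpha_\perp$ according to $\mathfrak k=\mathfrak h\oplus\mathfrak h^\perp$. Put $V=\mathbb R^n\oplus\mathfrak h$. The sum of the standard and adjoint representations embeds $H$ in $O(V)$, and the form
$$\omega_i=(\theta,\alpha_{\mathfrak h})|_{Q_i}$$
is equivariant. If $\xi$ is tangent to $Q_i$ and $\xi^{\rm hor}$ is its horizontal part, then
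$$0=df_i(\xi)=df_i(\xi^{\rm hor})-\alpha(\xi)y_0.$$
The linear map $a\mapsto ay_0$ on $\mathfrak k$ has kernel $\mathfrak h$. Hence $|\alpha_\perp(\xi)|\le C|\theta(\xi)|$, and so
$$|\omega_i(\xi)|\le|\xi|\le C|\omega_i(\xi)|.$$
Since $\dim Q_i=\dim V$, the form $\omega_i$ is a coframe, and the diameter of its metric tends to $0$.

Finally, $|\sec|\le1$ bounds the curvature form $\Omega$. The structure equations
$$d\theta=-\alpha\wedge\theta,\qquad d\alpha=-\alpha\wedge\alpha+\Omega\tag{2}$$
therefore give $|d\omega_i(\xi,\xi')|\le C|\xi||\xi'|$. Thus $\|c_i\|\le C$. ∎

## 4. Averaging a coframe

Fix $m$, and consider coframes on closed connected manifolds of dimension at most $m$. Call a coframe *$\varepsilon$-small* if
$$\|c\|\le\varepsilon\qquad\text{and}\qquad\operatorname{diam}Q\le\varepsilon.$$
From now on, the constants in $O(\cdot)$ depend only on $m$, and $\varepsilon$ is sufficiently small in terms of $m$.

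Let $\omega$ be $\varepsilon$-small, and put $\sigma=\operatorname{osc}c\le2\varepsilon$. Let $B\subset V$ be the closed unit ball. Normalize Lebesgue measure $dv$ so that $B$ has measure $1$.

### The flows

Let $\Phi_v$ be the time-one flow of $X_v$, and write $E_x(v)=\Phi_v(x)$. Define endomorphisms $A(x,v)$ and $J(x,v)$ of $V$ by
$$\omega\Big(\frac d{ds}\Phi_{v(s)}(x(s))\Big)=A(x,v)\,\omega(x')+J(x,v)\,v'\tag{3}$$
for all curves $x(s)$ in $Q$ and $v(s)$ in $V$. In particular, $\Phi_v^*\omega=A(\cdot,v)\,\omega$.

Consider the surface $(t,s)\mapsto\Phi_{tv(s)}(x(s))$. On it $\omega(\partial_t)=v(s)$. Evaluating $d\omega$ on $(\partial_t,\partial_s)$ shows that $\zeta=\omega(\partial_s)$ satisfies
$$\partial_t\zeta=v'-c(\Phi_{tv}x)(v,\zeta),\qquad\zeta|_{t=0}=\omega(x').$$
For $|v|\le4$, the coefficient of $\zeta$ in this linear equation is $O(\varepsilon)$, and it changes by $O(\sigma)$ when $x$ is replaced by any other point. By Gronwall's inequality,
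$$A=I+O(\varepsilon),\qquad J=I+O(\varepsilon),\qquad\operatorname{osc}A(\cdot,v)=O(\sigma)\qquad(|v|\le4).\tag{4}$$

**Lemma 4** (moving the base point). *A smooth path from $x$ to $y$ of length $l\le1$ determines a smooth embedding $\psi:B\to V$ with*
$$E_y\circ\psi=E_x,\qquad|\psi(v)-v|\le2l,\qquad d\psi=I+O(\varepsilon).$$

*Proof.* Let $x(t)$, $0\le t\le1$, be the path. By (3), the point $\Phi_{v(t)}(x(t))$ is constant exactly when
$$\dot v=-J(x(t),v)^{-1}A(x(t),v)\,\omega(\dot x).\tag{5}$$
On $|v|<4$ the right side has norm at most $2|\omega(\dot x)|$. So solutions starting in $B$ exist up to time $1$ and move by at most $2l$.

Let $\psi$ be the map $v(0)\mapsto v(1)$. As a flow map it is an embedding, and $E_y\circ\psi=E_x$. Differentiating this identity gives $J(y,\psi(v))\,d\psi=J(x,v)$. Now use (4). ∎

**Lemma 5** (mixing). *For a continuous vector-valued function $f$ on $Q$, put $Sf(x)=\int_Bf(\Phi_vx)\,dv$. Then $\operatorname{osc}Sf=O(\varepsilon)\operatorname{osc}f$.*

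*Proof.* After subtracting a constant, we may assume $\|f\|\le\operatorname{osc}f$. Join $x$ to $y$ by a path of length at most $\varepsilon$, and take $\psi$ from Lemma 4. Since $\det d\psi=1+O(\varepsilon)$,
$$Sf(x)=\int_Bf\circ E_y\circ\psi\,dv=\int_{\psi(B)}f\circ E_y\,dv+O(\varepsilon)\|f\|.$$
Both $B$ and $\psi(B)$ lie in $(1+2\varepsilon)B$, and each fills it up to measure $O(\varepsilon)$. So the last integral equals $Sf(y)+O(\varepsilon)\|f\|$. ∎

### One averaging step

A bar denotes the mean over $Q$ with respect to the Riemannian measure of $\omega$. Put $a(x)=\int_BA(x,v)\,dv=I+O(\varepsilon)$, and define
$$\boxed{\ \omega^+=\bar a^{-1}\int_B\Phi_v^*\omega\,dv\ }\tag{6}$$
Thus $\omega^+=b\,\omega$, where $b=\bar a^{-1}a$.

**Lemma 6.** *The form $\omega^+$ is a coframe, and it is equivariant if $\omega$ is. Writing $c^+$ for its structure function, we have*
$$\text{(i) }\ \|b-I\|=O(\sigma),\qquad\text{(ii) }\ \operatorname{osc}c^+=O(\varepsilon\sigma),\qquad\text{(iii) }\ \|c^+-c\|=O(\sigma).$$

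*Proof.* (i) We have $b-I=\bar a^{-1}(a-\bar a)$, and $\operatorname{osc}a=O(\sigma)$ by (4). In particular $b$ is invertible, so $\omega^+$ is a coframe.

(ii) Since $d$ commutes with pullback, $d\omega^+=\bar a^{-1}\int_B\Phi_v^*d\omega\,dv$. In terms of structure functions, this says
$$c^+(x)=\int_BT(x,v)\,c(\Phi_vx)\,dv,$$
where $T(x,v)$ is the linear operator on $\operatorname{Hom}(\Lambda^2V,V)$ given by
$$T(x,v)\nu=\bar a^{-1}\,\nu\big(A(x,v)b(x)^{-1}\,\cdot\,,\ A(x,v)b(x)^{-1}\,\cdot\,\big).$$
By (4) and (i), $T=I+O(\varepsilon)$ and $\operatorname{osc}T(\cdot,v)=O(\sigma)$. In particular $c^+=O(\varepsilon)$. Now write
$$c^+(x)=\int_BT(x,v)\,\bar c\,dv\;+\;S(c-\bar c)(x)\;+\;\int_B\big(T(x,v)-I\big)\big(c(\Phi_vx)-\bar c\big)\,dv.$$
The first term has oscillation $O(\varepsilon\sigma)$ because $|\bar c|\le\varepsilon$. The second has oscillation $O(\varepsilon\sigma)$ by Lemma 5. The third has norm $O(\varepsilon\sigma)$.

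(iii) Evaluate $d\omega^+=db\wedge\omega+b\,d\omega$ on $(X_u,X_v)$, for unit vectors $u,v$:
$$-c^+(bu,bv)=(X_ub)v-(X_vb)u-b\,c(u,v).$$
By (i), this gives
$$(c^+-c)(u,v)=(X_vb)u-(X_ub)v+O(\varepsilon\sigma).$$
Since $\mathcal L_{X_u}\omega=-c(u,\omega)$, we have $\operatorname{div}X_u=-\operatorname{tr}c(u,\cdot)=O(\varepsilon)$. Integration by parts yields
$$\overline{X_ub}=-\overline{(b-I)\operatorname{div}X_u}=O(\varepsilon\sigma),$$
and likewise for $v$. So $c^+-c$ has mean $O(\varepsilon\sigma)$. By (ii) its oscillation is $O(\sigma)$, and (iii) follows.

Finally, suppose $\omega$ is equivariant. Then $R_h$ takes $X_v$ to $X_{h^{-1}v}$, so
$$R_h\circ\Phi_v=\Phi_{h^{-1}v}\circ R_h.\tag{7}$$
Since $H$ preserves $B$ and $dv$, the form $a\omega=\int_B\Phi_v^*\omega\,dv$ is equivariant. That is, $a(xh)=h^{-1}a(x)h$. As $H$ acts isometrically on $Q$, the mean $\bar a$ commutes with $H$. Hence $\omega^+$ is equivariant. ∎

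### Iteration

Let $C\ge1$ be a constant valid in (i)–(iii). Fix $\varepsilon\le1/(2C)$ small enough for the lemmas above and for Lemma 8 below. Put $\delta=\varepsilon/(5C)$.

Let $\omega_0$ be a coframe as in Proposition 3. Rescale it so that $\operatorname{diam}Q=\delta$; it is then $\delta$-small. Define
$$\omega_{j+1}=\omega_j^+=b_j\omega_j,$$
and let $c_j$ be the structure function of $\omega_j$. If $\omega_0,\dots,\omega_{j-1}$ are $\varepsilon$-small, Lemma 6 gives
$$\operatorname{osc}c_j\le2^{1-j}\delta,\qquad\|c_j\|\le\delta+4C\delta\le\varepsilon,\qquad\operatorname{diam}(Q,\omega_j)\le e^{4C\delta}\delta\le\varepsilon.$$
So $\omega_j$ is $\varepsilon$-small too, and the iteration continues indefinitely.

Both $\|b_j-I\|$ and $\|c_{j+1}-c_j\|$ are at most $2^{1-j}C\delta$. Therefore
$$\omega_j\to\omega_\infty\quad\text{and}\quad c_j\to\mu\qquad\text{uniformly.}\tag{8}$$
Here $\omega_\infty$ is a continuous equivariant 1-form that is an isomorphism on each tangent space, and its metric has diameter at most $\varepsilon$. The function $\mu$ is **constant**, and $|\mu|\le\varepsilon$.

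Equivariance gives $c_j(xh)=h^{-1}c_j(x)(h\,\cdot,h\,\cdot)$. Hence $H$ preserves $\mu$.

## 5. The limit

**Lemma 7.** *The map $\mu$ is a Lie bracket on $V$. Let $N$ be the simply connected Lie group with this Lie algebra, and let $\vartheta$ be its left-invariant Maurer–Cartan form. There are a discrete subgroup $\Lambda\subset N$ and a $C^1$-diffeomorphism $Q\to\Lambda\backslash N$ that pulls $\vartheta$ back to $\omega_\infty$.*

*Proof.* The 2-forms
$$d\omega_j+\mu(\omega_j,\omega_j)=(\mu-c_j)(\omega_j,\omega_j)$$
tend uniformly to $0$. Their exterior derivatives are the 3-forms
$$\sum_{\rm cyclic}\mu\big(d\omega_j(\xi_1,\xi_2),\,\omega_j\xi_3\big).$$
By (8), these converge uniformly to
$$-\sum_{\rm cyclic}\mu\big(\mu(\omega_\infty\xi_1,\omega_\infty\xi_2),\,\omega_\infty\xi_3\big).$$
By Stokes' theorem, this limit has integral zero over every smooth 3-simplex, so it vanishes. This is the Jacobi identity. Thus $N$ exists, and $d\vartheta=-\mu(\vartheta,\vartheta)$.

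We next solve $D^*\vartheta=\omega_\infty$ on a small coordinate ball $U$ centered at $0$. Define a smooth map $D_j:U\to N$ by integrating $\omega_j$ along rays. That is, $D_j(x)=g(1)$, where $g(0)=e$ and $\vartheta(\dot g(t))=(\omega_j)_{tx}(x)$.

The form $\beta_j=D_j^*\vartheta-\omega_j$ vanishes on radial vectors. Evaluate $d\beta_j$ on the surface $(t,s)\mapsto t(x+s\xi)$ at $s=0$. For $\zeta(t)=(\beta_j)_{tx}(t\xi)$ we obtain
$$\dot\zeta=-\mu(\omega_j(x),\zeta)+(c_j-\mu)\big(\omega_j(x),\omega_j(t\xi)\big),\qquad\zeta(0)=0,$$
where $\omega_j$ and $c_j$ are taken at the point $tx$. By Gronwall's inequality, $\beta_j\to0$ uniformly. Thus $D_j^*\vartheta\to\omega_\infty$ uniformly.

In particular the $D_j$ are uniformly Lipschitz, with $D_j(0)=e$. So a subsequence converges uniformly, and then its derivatives converge uniformly too. The limit is a $C^1$ map $D$ with $D^*\vartheta=\omega_\infty$.

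Two solutions $D,D'$ on a connected open set differ by a left translation, because $x\mapsto D'(x)D(x)^{-1}$ has zero derivative. The local solutions therefore continue to a map $D:\widetilde Q\to N$ on the universal cover, which intertwines deck transformations with left translations.

This map is a local $C^1$-diffeomorphism. It changes lengths by a bounded factor, relative to the complete metric on $\widetilde Q$ lifted from $\omega_0$ and the metric $|\vartheta|^2$ on $N$. Hence paths lift, and $D$ is a covering. Since $N$ is simply connected, $D$ is a $C^1$-diffeomorphism. It carries the deck group to a discrete group $\Lambda$ of left translations. ∎

Let $G$ be any connected Lie group with Euclidean Lie algebra $V$, and let $\Lambda\subset G$ be discrete and cocompact. The Maurer–Cartan form descends to a coframe on $\Lambda\backslash G$. Its structure function is the Lie bracket, and its flows are $\Phi_v(x)=x\exp v$. Let $o$ be the identity coset, and put
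$$L=\{v\in V:\exp v\in\Lambda\}=E_o^{-1}(o).$$

**Lemma 8.** *Suppose this coframe is $\varepsilon$-small and $\dim G\le m$. Then:*

*(a) the points of $L\cap B$ are isolated in $L$, and $L\cap\frac23B$ spans $V$;*

*(b) the Lie algebra $V$ is nilpotent.*

*Proof.* (a) By (4), $E_o$ is a local diffeomorphism near $B$. This gives the first assertion.

Given $v\in B$, put $x=o\exp(-v)$, so that $E_x(v)=o$. Lemma 4, applied to a shortest path from $x$ to $o$, gives a point $\psi(v)\in L$ within $2\varepsilon$ of $v$. Apply this to the vectors $\frac12e_1,\frac12e_2,\dots$, where $(e_i)$ is an orthonormal basis. We obtain a basis of $V$ in $L\cap\frac23B$.

(b) We use induction on $\dim G$, the case of dimension $0$ being trivial. By (a), the closed set $L$ has a shortest nonzero vector $z$, and $|z|\le\frac23$. We claim that $z$ is central.

Let $u\in L\cap B$, and put $z'=e^{\operatorname{ad}u}z$. Then $\exp z'=\exp u\exp z\exp(-u)\in\Lambda$ and $|z'-z|\le2\varepsilon|z|$. In particular $z'\in L\cap B$.

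Apply Lemma 4 to the loop $x(t)=o\exp(tz)$. The resulting embedding $\psi$ maps $L\cap B$ into $L$. The curve $v(t)=(1-t)z$ keeps $x(t)\exp v(t)$ constant, so it solves (5). Hence $\psi(z)=0$, and
$$|\psi(z')|=|\psi(z')-\psi(z)|\le2|z'-z|<|z|.$$
By minimality $\psi(z')=0$, and by injectivity $z'=z$. Thus
$$0=(e^{\operatorname{ad}u}-I)z=\Big(I+\tfrac1{2!}\operatorname{ad}u+\tfrac1{3!}(\operatorname{ad}u)^2+\cdots\Big)[u,z].$$
The operator in parentheses is $I+O(\varepsilon)$, so $[u,z]=0$. These vectors $u$ span $V$, which proves the claim.

Put $Z=\exp(\mathbb Rz)$. Since $\exp z\in\Lambda$, both $Z$ and $\Lambda Z$ are products of a subgroup of $\Lambda$ with the compact set $\exp([0,1]z)$. So both are closed. Therefore $\Lambda Z/Z$ is a closed countable subgroup of $G/Z$, and hence discrete.

Identify the Lie algebra of $G/Z$ with $z^\perp$. Its bracket is the orthogonal projection of the old bracket, so it has norm at most $\varepsilon$. The surjection
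$$\Lambda\backslash G\to(\Lambda Z/Z)\backslash(G/Z)$$
does not increase lengths. So the quotient is compact and its coframe is $\varepsilon$-small, with the same $\varepsilon$. By induction $V/\mathbb Rz$ is nilpotent. Since $z$ is central, $V$ is nilpotent. ∎

**Proof of Proposition 3.** Run the iteration of Section 4. By Lemma 7, identify $(Q,\omega_\infty)$ with $(\Lambda\backslash N,\vartheta)$. By Lemma 8, $N$ is nilpotent. The group $H$ acts continuously on $\Lambda\backslash N$, by $C^1$ maps satisfying $R_h^*\vartheta=h^{-1}\vartheta$. In particular (7) still holds.

*The group $H$ is finite.* If $h\in H$ is close to $I$, then $R_h(o)=o\exp u$ with $u$ close to $0$. For $v\in L$, equation (7) gives
$$o\exp u=R_h(o\exp v)=o\exp u\,\exp(h^{-1}v).$$
Hence $e^{\operatorname{ad}u}h^{-1}v\in L$. So the linear map $e^{\operatorname{ad}u}h^{-1}$ sends $L$ into $L$, and it tends to $I$ as $h\to I$.

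By Lemma 8(a), $V$ has a basis consisting of isolated points of $L$. For $h$ close enough to $I$, the map must fix this basis, so $h=e^{\operatorname{ad}u}$. Then $h$ is both orthogonal and unipotent, so $h=I$. Thus the compact group $H$ is discrete, and therefore finite.

*The deck group is affine.* The composition $N\to Q\to M$ is now a universal covering. Its deck group $\Gamma$ consists of all lifts of the maps $R_h$, and $[\Gamma:\Lambda]=|H|$.

A lift $\gamma$ of $R_h$ satisfies $\gamma^*\vartheta=h^{-1}\vartheta$. Since $H$ preserves $\mu$, there is an automorphism $\varphi$ of $N$ with differential $h^{-1}$, and it satisfies the same equation. So $\gamma\circ\varphi^{-1}$ preserves $\vartheta$ and is a left translation. This proves $\Gamma\subset N\rtimes\operatorname{Aut}(N)$.

Moreover, $\gamma$ is a translation exactly when $h=I$, so $\Gamma\cap N=\Lambda$. The group $\Gamma$ is discrete, because $\Lambda$ is discrete and only finitely many automorphisms $\varphi$ occur. It acts freely because it is a deck group.

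Thus $M$ is $C^1$-diffeomorphic to the infranilmanifold $\Gamma\backslash N$, and $[\Gamma:\Gamma\cap N]=|H|$. By (F2), the two manifolds are smoothly diffeomorphic. ∎

This completes the proof of Theorem 1.

## 6. Remarks

1. Curvature entered only through the boundedness of the right sides of (2). For a metric connection with torsion, the first equation gains the torsion form and nothing else changes. So the same proof gives Ghanaat's extension [Gh2]: Theorem 1 holds whenever $M$ has a metric connection whose curvature $R$ and torsion $T$ make $(\|R\|+\|T\|^2)\operatorname{diam}(M)^2$ sufficiently small in terms of $n$.

2. As in [Ro1], the constants $\epsilon(n)$ and $w(n)$ come from an argument by contradiction. We do not recover the effective constants of [Gr, BK, Gh2].
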